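\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Dem}{{\sf Dem}}
\newcommand{\Find}{{\sf Find}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Strongly Stable Matchings under Delta-Matroid Constraints:\\ A Complexity Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask for which preferences of hospitals over sets of doctors the existence of a strongly stable matching can be decided efficiently. Call a preference nonexpansive if, after any additive tie-breaking, one new application changes the decision on at most one other application. This condition allows both ties and complementarities. For every class of preferences that is closed under tie-breaking and contains the hospitals of capacity one, we prove a dichotomy. If some member is not nonexpansive, then the problem is NP-hard. Otherwise, it is solvable in polynomial time when the doctors have strict preferences, and in general it reduces to one delta-matroid transversal problem, which cannot be avoided. In particular, we obtain a polynomial-time algorithm for ties on both sides under an arbitrary delta-matroid constraint with positive weights. The known results for one and two matroids are special cases.
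\end{abstract}

\section{Introduction}

This paper is about assigning doctors to hospitals when both sides have preferences. In the model of Gale and Shapley~\cite{GS62}, preferences are strict and a stable matching always exists. When ties are present, it is natural to forbid every deviation in which no participant loses and some participant gains. A matching without such a deviation is called strongly stable. Irving~\cite{I94} observed that such a matching need not exist, and gave a polynomial-time algorithm for the one-to-one setting.

This algorithm has been extended to increasingly general hospitals. Kamiyama~\cite{K22b} treated the case where the hospital side has a matroid constraint, and later the case of two matroids~\cite{K26}. In these models, doctors are substitutes: an additional applicant never makes another applicant more attractive. This excludes a department that opens only if it has two doctors, or a hospital whose doctors work in pairs. Some restriction is needed, since departments that require three doctors lead to NP-hardness even without ties~\cite{BFIM10}. We determine where the boundary lies.

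{\bf Our contribution.}
We let the hospitals have arbitrary utilities over sets of applications. Let $\Ch(A)$ be the family of the best subsets of a set $A$ of applications. We call a utility \emph{nonexpansive} if
\begin{center}
$\Ch(A) \cup \Ch(A+e)$ is a delta-matroid for every set $A$ and every application $e$.
\end{center}
Equivalently, after any additive tie-breaking, a new application changes the decision on at most one other application. It may displace an accepted doctor, or it may bring back a rejected one. We prove the following results.
\begin{itemize}
\item
For every nonexpansive utility given by an oracle, and with ties on both sides, finding a strongly stable matching reduces in deterministic polynomial time to one \emph{transversal problem}. This problem asks for a member of a single delta-matroid $\Ch(K)$ that uses each doctor occurring in $K$ exactly once (Theorem~\ref{theorem:main}).
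\item
This gives a polynomial-time algorithm for the model of \cite{K22b} with the matroid replaced by any delta-matroid containing the empty set, for hospitals that employ teams of two, and for all nonexpansive utilities when the doctors have strict preferences (Corollary~\ref{cor:poly}). The theorem of \cite{K26} also follows (Appendix~\ref{appendix:two}).
\item
The condition is necessary. A tie-breaking of any one utility that is not nonexpansive, together with hospitals of capacity one, makes the problem NP-hard. The transversal problem is also necessary, since it reduces back to strong stability (Theorem~\ref{theorem:dichotomy}).
\end{itemize}
Thus, unless ${\rm P} = {\rm NP}$, substitutability is neither necessary nor sufficient for tractability. For example, suppose that a hospital prescribes the numbers of doctors with which it can operate. Then the tractable prescriptions are those in which consecutive allowed numbers differ by at most two (Corollary~\ref{cor:sizes}). This is the boundary found by Lov\'asz~\cite{L72} and Cornu\'ejols~\cite{C88} for general factors of graphs.

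The algorithms in \cite{K22b,K26} delete rejected edges permanently. We cannot do this, because a rejected doctor may be wanted again. Instead, we give each doctor one real coordinate, which encodes a rank and a price that is used only to break ties. The resulting price adjustment is nonexpansive in the $\ell_1$-norm. From approximate fixed points, we extract an exact 2-SAT description of the rank profiles that support a fractional solution. We then prove that either all of these profiles support an integral solution or none does. The running time is a polynomial of high degree, and we do not try to optimize it.

{\bf Related work.}
Strong stability with capacities was studied in \cite{IMS03,KMMP07,CG10}. Scott~\cite{S05} and Kunysz~\cite{Ku16} solved the roommates case. Fleiner~\cite{F03} introduced the matroid model with strict preferences, and Kamiyama~\cite{K22a} studied super-stability in it. Boehmer and Heeger~\cite{BH20} gave a polynomial-time algorithm for strict preferences when each hospital either closes or meets a lower quota of at most two. They also proved that weak stability with ties is NP-complete in that model. Corollary~\ref{cor:sizes} extends their tractability result to strong stability with ties.

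Subramanian~\cite{Su94} and Feder~\cite{Fe92,Fe95} represented stable matchings as fixed points of Boolean networks. Feder showed that the fixed points of a nonexpansive map on a hypercube are closed under medians and have an efficiently computable 2-SAT description. When there are no ties at all, our positive result is essentially an application of his theory, and our use of nonexpansiveness and medians comes from it. The new part is the treatment of ties, where choices are set-valued and an integrality question arises. Our hardness proof follows the principle of Mayr and Subramanian~\cite{MS92} that the ability to copy a signal governs the complexity of network stability. The idea of imposing a condition on all tie-breakings of a choice correspondence is due to Bando, Imamura, and Kawase~\cite{BIK25}, who applied it to path independence. Price adjustment in matching markets is classical (see, e.g., \cite{KC82}).

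\section{Preliminaries}

We write $[k] := \{1,\dots,k\}$, and we abbreviate $X \cup \{e\}$ and $X \setminus \{e\}$ to $X+e$ and $X-e$. The symbol $\sd$ denotes the symmetric difference, and $\chi_X$ is the characteristic vector of $X$. For a vector $p$, we put $p(X) := \sum_{e \in X}p_e$. The norm $\|\cdot\|$ is the $\ell_1$-norm. Medians of three vectors are taken coordinatewise.

A non-empty family $\mathcal{D}$ of subsets of a finite set $U$ is a \emph{delta-matroid}~\cite{B87} if, for all $X,Y \in \mathcal{D}$ and $e \in X \sd Y$, there is $f \in X \sd Y$, possibly equal to $e$, such that $X \sd \{e,f\} \in \mathcal{D}$. The independent sets of a matroid form a delta-matroid.

A \emph{utility} on $U$ is a function $\omega \colon 2^U \to \mathbb{Q} \cup \{-\infty\}$ with $\omega(\emptyset) = 0$. The value $-\infty$ marks infeasible sets. For $A \subseteq U$, let $\Ch(A)$ be the family of maximizers of $\omega$ among the subsets of $A$. We call $\omega$ \emph{nonexpansive} if $\Ch(A) \cup \Ch(A+e)$ is a delta-matroid for all $A \subseteq U$ and $e \in U$. Since $e \in A$ is allowed, every family $\Ch(A)$ is then a delta-matroid.

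\subsection{Problem formulation}
\label{section:formulation}

Let $G$ be a simple bipartite graph between a set $D$ of doctors and a set $H$ of hospitals, with edge set $E$. The doctor of an edge $e$ is $d(e)$. For $X \subseteq E$ and a vertex $a$, let $X(a)$ be the set of edges of $X$ at $a$. Each doctor $d$ has a weak order $\succsim_d$ on $E(d)$, and prefers every edge to being unmatched. The hospital side has a utility $\omega$ on $E$. Algorithms access $\omega$ through an oracle that compares two of its values.

A \emph{matching} is a set $\mu \subseteq E$ with $\omega(\mu) > -\infty$ and $|\mu(d)| \le 1$ for all $d \in D$. Let $W(\mu)$ (resp.\ $S(\mu)$) be the set of edges $e$ that $d(e)$ weakly (resp.\ strictly) prefers to her assignment in $\mu$. We call $\mu$ \emph{strongly stable} if the following conditions hold.
\begin{itemize}
\item[\bf (S1)] $\mu \in \Ch(W(\mu))$.
\item[\bf (S2)] No member of $\Ch(W(\mu))$ meets $S(\mu)$.
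\end{itemize}

Suppose that $\omega(X) = \sum_{h \in H}\omega_h(X(h))$, where $\omega_h$ is a utility on $E(h)$. Then (S1) and (S2) can be checked at each hospital separately. They say that no hospital and set of doctors can sign with each other so that all of them are weakly better off and one is strictly better off. That is, $\mu$ is in the strict core. A hospital has \emph{capacity one} if its utility is positive on singletons and $-\infty$ on larger sets. It may have ties.

The model of \cite{K22b} arises when $\omega(X) = w(X)$ for the independent sets $X$ of a matroid on $E$, and $\omega(X) = -\infty$ otherwise. Here $w$ is any positive vector representing the weak order of the hospital side. Indeed, by the optimality criterion for bases, (S1) says that no edge in $W(\mu) \setminus \mu$ can be added to $\mu$ or exchanged for a lighter edge. Given this, (S2) says that no edge in $S(\mu)$ can be exchanged for an edge of equal weight.

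A \emph{transversal} of $K \subseteq E$ is a set $X \subseteq K$ with $|X(d)| = 1$ for every doctor $d$ such that $K(d) \neq \emptyset$. The \emph{transversal problem for $K$} is to find a transversal of $K$ in $\Ch(K)$, or to report that there is none.

\subsection{Basics of delta-matroids}

For a family $\mathcal{D} \subseteq 2^U$, let $P(\mathcal{D})$ be the convex hull of its characteristic vectors. Two members are \emph{neighbors} if they are adjacent vertices of $P(\mathcal{D})$. A member minimizes a linear function if and only if no neighbor has a smaller value. A \emph{face} of $\mathcal{D}$ is the family of minimizers of a linear function.

\begin{lemma}[Gelfand and Serganova; see \cite{BGW03}] \label{lemma:edges}
A non-empty family is a delta-matroid if and only if $|X \sd Y| \le 2$ for all neighbors $X,Y$.
\end{lemma}

Consequently, faces and products of delta-matroids are delta-matroids. So is the \emph{twist} $\{X \sd Z \mid X \in \mathcal{D}\}$ of a delta-matroid $\mathcal{D}$ by a set $Z$. A delta-matroid whose members have the same size is the base family of a matroid.

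A vector $p \in \mathbb{R}^U$ is \emph{generic} if the numbers $p_e$ and $p_e \pm p_f$ ($e \neq f$) are all non-zero. By Lemma~\ref{lemma:edges}, a generic vector has a unique minimizer in a delta-matroid, and this minimizer depends only on the signs of these numbers.

\begin{lemma}[Edmonds~\cite{E70}] \label{lemma:edmonds}
If $\mathcal{B}_1,\mathcal{B}_2$ are base families of matroids on the same set and $P(\mathcal{B}_1) \cap P(\mathcal{B}_2) \neq \emptyset$, then $\mathcal{B}_1 \cap \mathcal{B}_2 \neq \emptyset$.
\end{lemma}

\subsection{Facts on nonexpansive utilities}
\label{section:facts}

Let $\omega$ be a utility on $U$. If $p$ has a unique minimizer in $\Ch(A)$, then we denote it by $\Ch_p(A)$.

\begin{lemma} \label{lemma:one}
Let $\omega$ be nonexpansive, and let $e \notin A$. Let $p,p'$ be generic vectors that agree outside $e$ and satisfy $p_e \le p'_e$. Put $X := \Ch_p(A+e)$, and let $X'$ be $\Ch_{p'}(A+e)$ or $\Ch_{p'}(A)$. Then either $X = X'$, or $e \in X \setminus X'$ and $|X \sd X'| \le 2$.
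\end{lemma}
\begin{proof}
Put $\mathcal{D} := \Ch(A) \cup \Ch(A+e)$. Its members avoiding $e$ form $\mathcal{D}_0 := \Ch(A)$. Let $\mathcal{D}_1$ consist of the other members. If $\mathcal{D}_1 = \emptyset$, then $\Ch(A+e) = \Ch(A)$ and $X = X'$.

Otherwise, $\Ch(A+e)$ is $\mathcal{D}_1$ or $\mathcal{D}$. Let $X_i$ be the unique minimizer of $p$ in the face $\mathcal{D}_i$. It is also the minimizer of $p'$ there. Hence $X,X' \in \{X_0,X_1\}$, and $X' = X_1$ implies $X = X_1$. Now change $p_e$ so that $X_0$ and $X_1$ have equal cost. They become the only minimizers in $\mathcal{D}$, so they are neighbors, and $|X_0 \sd X_1| \le 2$.
\end{proof}

Lemma~\ref{lemma:one} lets us compute $\Ch_p(A)$ in polynomial time. We insert the elements of $A$ one at a time, and after each insertion we inspect the sets within distance two of the previous choice.

\begin{lemma} \label{lemma:compare}
Let $\omega$ be nonexpansive and let $p$ be generic. For $A,A' \subseteq U$, the sets $X := \Ch_p(A)$ and $X' := \Ch_p(A')$ satisfy
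\begin{equation*}
|(X \sd X') \cap A \cap A'| \le |X \setminus A'| + |X' \setminus A|.
\end{equation*}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:one} with $p' = p$, adding one element to $A$ changes the rejected set $A \setminus \Ch_p(A)$ in at most one element. Hence $|(A \setminus X) \sd (A' \setminus X')| \le |A \sd A'|$. The left-hand side equals
$|(X \sd X') \cap A \cap A'| + |A \sd A'| - |X \setminus A'| - |X' \setminus A|$.
\end{proof}

The next lemma is the converse of Lemma~\ref{lemma:one}.

\begin{lemma} \label{lemma:violation}
If $\omega$ is not nonexpansive, then there are a rational vector $p$ with pairwise distinct subset sums, a set $A$, and an element $e \notin A$ such that $|\Ch_p(A) \sd \Ch_p(A+e)| \ge 3$.
\end{lemma}
\begin{proof}
Some family $\mathcal{D} = \Ch(A) \cup \Ch(A+e)$ has neighbors $X,Y$ with $|X \sd Y| \ge 3$. Name them so that there is $f \in X \setminus Y$. Take a vector whose minimizers in $\mathcal{D}$ are exactly $X$ and $Y$. Perturb it to a rational vector $p$ with distinct subset sums such that $p(X) < p(Y) < p(Z)$ for all other $Z \in \mathcal{D}$.

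Suppose that $X,Y \in \Ch(B)$ for some $B \in \{A,A+e\}$. Then $\Ch(B-f)$ consists of the members of $\Ch(B)$ avoiding $f$. So $\Ch_p(B) = X$ and $\Ch_p(B-f) = Y$, and we use $B-f$ and $f$. Otherwise, one of $X,Y$ lies only in $\Ch(A)$ and the other lies only in $\Ch(A+e)$. Then they are $\Ch_p(A)$ and $\Ch_p(A+e)$ in some order.
\end{proof}

We now give examples. A sum of nonexpansive utilities on disjoint sets is nonexpansive, because products of delta-matroids are delta-matroids. Next, suppose that
\begin{equation} \label{eq:valuated}
\mbox{the maximizers of $\omega(X) - p(X)$ form a delta-matroid for every $p \in \mathbb{R}^U$.}
\end{equation}
Then $\omega$ is nonexpansive. To see this, let $p$ be zero on $A$ and very large elsewhere, which yields $\Ch(A)$. For $e \notin A$, resetting $p_e$ to $\max_{X \subseteq A+e}\omega(X) - \max_{X \subseteq A}\omega(X)$ yields $\Ch(A) \cup \Ch(A+e)$. Condition \eqref{eq:valuated} holds for M$^\natural$-concave functions~\cite{M03}, and in the following two cases.
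\begin{itemize}
\item
\emph{Delta-matroid constraints.} Let $\mathcal{F}$ be a delta-matroid containing $\emptyset$, and let $w$ be a weight vector. Put $\omega(X) := w(X)$ for $X \in \mathcal{F}$, and $\omega(X) := -\infty$ otherwise. The families in \eqref{eq:valuated} are faces of $\mathcal{F}$.
\item
\emph{Team utilities.} Take a graph on the vertex set $U$ whose weighted edges are the possible teams. Let $\omega(X)$ be the maximum weight of a partition of $X$ into teams, or $-\infty$ if there is none. The maximizers in \eqref{eq:valuated} are the vertex sets of the maximum-weight matchings for modified weights. Exchanging along an alternating path of two such matchings gives the exchange axiom.
\end{itemize}
Finally, suppose that every tie-breaking $\Ch_p$ is substitutable and satisfies the law of aggregate demand, as in \cite{BIK25}. This means that enlarging $A$ never reverses a rejection and never decreases $|\Ch_p(A)|$. Then $\omega$ is nonexpansive by Lemma~\ref{lemma:violation}.

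\section{Algorithm}
\label{section:algorithm}

In this section and the next, $\omega$ is nonexpansive.

We first give each doctor a new, strictly worst edge to a private hospital. This \emph{outside edge} adds $1$ to the utility of any set. The utility remains nonexpansive. An unmatched doctor now violates (S1). So the strongly stable matchings of the new instance are obtained from those of the old one by giving the unmatched doctors their outside edges. From now on, $E$ includes these edges. Put $n := |D| \ge 1$ and $m := |E|$.

Number the ties of each doctor $d$ by $1,\dots,k_d$ from the worst to the best, and let $u(e)$ be the number of the tie containing $e$. A \emph{profile} is a vector $q \in \prod_{d \in D}[k_d]$. Define
\begin{equation*}
W(q) := \{e \mid u(e) \ge q_{d(e)}\}, \qquad K(q) := \{e \mid u(e) = q_{d(e)}\}.
\end{equation*}
We call $q$ \emph{admissible} if the following conditions hold.
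\begin{itemize}
\item[\bf (A1)] Every member of $\Ch(W(q))$ is contained in $K(q)$.
\item[\bf (A2)] Some $x \in P(\Ch(W(q)))$ satisfies $x(E(d)) = 1$ for all $d \in D$.
\end{itemize}
Condition (A1) implies $\Ch(W(q)) = \Ch(K(q))$. Comparing with (S1) and (S2), we obtain the following lemma.

\begin{lemma} \label{lemma:profile}
The strongly stable matchings are exactly the solutions of the transversal problems for the sets $K(q)$ with $q$ admissible.
\end{lemma}

We use the parameters
\begin{equation*}
\varepsilon := \frac{1}{12n^6}, \quad
\Lambda := 4m^3, \quad
\gamma := \frac{\varepsilon}{2\Lambda n}, \quad
M := \frac{m^2}{\varepsilon}, \quad
L := M+m+1.
\end{equation*}

\subsection{Excess demand}

For a generic vector $p \in \mathbb{R}^E$, define $\Dem(p) := \Ch_p(\{e \mid p_e \le L\})$. Thus, a price above $L$ withdraws an edge, and lower prices only break ties. Fix a numbering $(v_e)_{e \in E}$ of the edges by $1,\dots,m$. For $s \in \mathbb{R}^D$ and $\theta \in [0,1]$, put
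\begin{equation*}
p_e(s,\theta) := s_{d(e)} - 2Lu(e) + \theta v_e.
\end{equation*}
For any fixed vector $a$, the vector $a + \theta v$ is generic for all but finitely many $\theta$. So we can define
\begin{equation*}
x(s) := \int_0^1 \chi_{\Dem(p(s,\theta))}\,{\rm d}\theta, \qquad
z_d(s) := \sum_{e \in E(d)}x_e(s) - 1, \qquad
T(s) := s + \frac{z(s)}{\Lambda}.
\end{equation*}
The set $\Dem(p)$ is determined by the signs of the at most $2m^2$ expressions
\begin{equation} \label{eq:forms}
p_e - L, \qquad p_e, \qquad p_e \pm p_f \quad (v_e < v_f).
\end{equation}
For $p = p(s,\theta)$, each of them is affine in $\theta$, with an integer slope of absolute value between $1$ and $2m$. Hence, for rational $s$, we can compute $x(s)$ exactly by evaluating $\Dem$ once in each of at most $2m^2+1$ intervals.

\begin{lemma} \label{lemma:step}
If $s'$ arises from $s$ by increasing $s_d$ by $\delta > 0$, then
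\begin{equation*}
\sum_{e \notin E(d)}|x_e(s) - x_e(s')| \le z_d(s) - z_d(s') \le \Lambda\delta.
\end{equation*}
\end{lemma}
\begin{proof}
Put $X := \Dem(p(s,\theta))$ and $X' := \Dem(p(s',\theta))$. Raise the prices of the edges in $E(d)$ one at a time. For almost every $\theta$, all the intermediate vectors are generic. By Lemma~\ref{lemma:one}, a step that changes the demand removes an edge of $E(d)$ and changes at most one other edge. So in every step, the number of changes outside $E(d)$ is at most the decrease in the number of demanded edges of $E(d)$. Therefore $|(X \sd X') \setminus E(d)| \le |X(d)| - |X'(d)|$. Integration gives the first inequality.

Each expression in \eqref{eq:forms} changes by at most $2\delta$, so its sign changes on a set of $\theta$ of measure at most $2\delta$. Thus $X \neq X'$ on a set of measure at most $4m^2\delta$. Since $|X(d)| \le m$, the second inequality follows.
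\end{proof}

\begin{lemma} \label{lemma:z}
The following statements hold for all points of $\mathbb{R}^D$.
\begin{enumerate}
\item[(1)] $\|z(s) - z(s')\| \le 2\Lambda\|s - s'\|$ and $\|T(s) - T(s')\| \le \|s - s'\|$.
\item[(2)] If $s_d = s'_d$, then $\sum_{e \in E(d)}|x_e(s) - x_e(s')| \le \|z(s)\| + \|z(s')\|$.
\item[(3)] If $s$ is the median of $s^1,s^2,s^3$, then $\|z(s)\| \le \|z(s^1)\| + \|z(s^2)\| + \|z(s^3)\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the triangle inequality, it suffices to treat the situation of Lemma~\ref{lemma:step}. Put $\Delta := z_d(s) - z_d(s') \in [0,\Lambda\delta]$. The other coordinates of $z$ change by at most $\Delta$ in total. So $z$ changes by at most $2\Delta$, and $T$ changes by at most $(\delta - \Delta/\Lambda) + \Delta/\Lambda = \delta$.

(2) Let $\sigma \in \{0,\pm 1\}^D$ be the sign vector of $s' - s$, so that $\sigma_d = 0$. Move from $s$ to $s'$ one coordinate at a time, and consider a step from $r$ to $r'$ in a coordinate $c \neq d$. Lemma~\ref{lemma:step} gives
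\begin{equation*}
\sigma_c(z_c(r) - z_c(r')) \ge \sum_{e \notin E(c)}|x_e(r) - x_e(r')|.
\end{equation*}
For each $b \in D \setminus \{c,d\}$, we have $\sigma_b(z_b(r) - z_b(r')) \ge -\sum_{e \in E(b)}|x_e(r) - x_e(r')|$. Adding these inequalities, we get $\sigma \cdot (z(r) - z(r')) \ge \sum_{e \in E(d)}|x_e(r) - x_e(r')|$. Summation over the steps bounds the left-hand side of (2) by $\sigma \cdot (z(s) - z(s'))$.

(3) Every $y \in \mathbb{R}^D$ satisfies $\sum_i\|y - s^i\| \ge \sum_i\|s - s^i\| + \|y - s\|$, as one checks in each coordinate. Take $y := T(s)$, and use $\|T(s) - s^i\| \le \|s - s^i\| + \|z(s^i)\|/\Lambda$, which follows from (1).
\end{proof}

\subsection{Subroutine}

Put $B_0 := [0,2L(m+1)]^D$, and let $R := 2L(m+1)n$ be its diameter. A \emph{box} is a non-empty product $B \subseteq B_0$ of closed intervals with rational endpoints. Let $\pi_B$ be the coordinatewise projection onto $B$. Algorithm~\ref{alg:find} approximately minimizes $\|z\|$ over a box.

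\begin{algorithm}[ht]
Put $\beta := \varepsilon/(4R\Lambda)$. Choose a corner $s^0$ of $B$, and set $s := s^0$.\\
\For{$i = 1,\dots,\beta^{-2}$}
{
    Set $s := (1-\beta)\pi_B(T(s)) + \beta s^0$.
}
Output $s$.
\caption{The subroutine $\Find(B)$}
\label{alg:find}
\end{algorithm}

\begin{lemma} \label{lemma:find}
Algorithm~\ref{alg:find} runs in polynomial time. Its output $s$ lies in $B$, and $\|z(s)\| \le \|z(s^\ast)\| + \varepsilon$ for every $s^\ast \in B$.
\end{lemma}
\begin{proof}
The number $1/\beta$ is a polynomially bounded integer. If $N$ is a common denominator for $s$ and the endpoints of $B$, then $N \cdot (2m)!$ is one for the zeros of the expressions \eqref{eq:forms} as functions of $\theta$, and hence for $x(s)$. Thus, an iteration multiplies the common denominator by at most $(2m)!\,\Lambda/\beta$, and all numbers have polynomial length.

The iterated map $F$ sends $B$ to $B$. By Lemma~\ref{lemma:z}(1), it contracts distances by the factor $1-\beta$. So the output satisfies $\|F(s) - s\| \le (1-\beta)^{1/\beta^2}R \le \beta R$. Hence $r := \pi_B(T(s))$ satisfies $\|r - s\| \le 2\beta R$. In each coordinate, $r$ lies between $T(s)$ and $s^\ast$. Therefore
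\begin{equation*}
\|T(s) - s^\ast\| = \|T(s) - r\| + \|r - s^\ast\| \ge \frac{\|z(s)\|}{\Lambda} + \|s - s^\ast\| - 4\beta R.
\end{equation*}
By Lemma~\ref{lemma:z}(1), the left-hand side is at most $\|s - s^\ast\| + \|z(s^\ast)\|/\Lambda$. Since $4\beta R\Lambda = \varepsilon$, the claim follows.
\end{proof}

\subsection{Description of the algorithm}

The \emph{cell} of a profile $q$ is the set of points $s$ with $|s_d - 2Lq_d| \le M$ for all $d \in D$. The cells are pairwise disjoint subsets of $B_0$. For each doctor $d$, define the grid
\begin{equation*}
Q_d := \{2L\ell + j\gamma \mid \ell \in [k_d],\ j \in \mathbb{Z},\ |j\gamma| \le M\}.
\end{equation*}
If $|s_d - 2L\ell| \le M$ for some $\ell \in [k_d]$, then let $\lambda_d(s)$ be the sum of $x_e(s)$ over the edges $e \in E(d)$ with $u(e) > \ell$. The numbers $\lambda_d$ will detect a violation of (A1), and $\|z\|$ will detect a violation of (A2). Algorithm~\ref{alg:main} collects constraints on an unknown point $s \in \prod_dQ_d$.

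\begin{algorithm}[ht]
Let $\Phi$ be the empty system of constraints on $s \in \prod_dQ_d$.\\
\ForEach{$d \in D$ and $a \in Q_d$}
{
    Compute $r := \Find(\{y \in B_0 \mid y_d = a\})$. \label{step:unary}\\
    If $\|z(r)\| > 3\varepsilon$ or $\lambda_d(r) > 5\varepsilon$, then add ``$s_d \neq a$'' to $\Phi$.
}
\ForEach{pair of distinct $c,d \in D$, $a \in Q_c$, and $b \in Q_d$}
{
    \ForEach{$I \in \{(-\infty,a],[a,\infty)\}$ and $J \in \{(-\infty,b],[b,\infty)\}$}
    {
        Compute $r := \Find(\{y \in B_0 \mid y_c \in I,\ y_d \in J\})$. \label{step:binary}\\
        If $\|z(r)\| > 3\varepsilon$, then add ``$s_c \notin I$ or $s_d \notin J$'' to $\Phi$.
    }
}
If $\Phi$ has no solution, then return {\bf null}. \label{step:null}\\
Find a solution of $\Phi$, and let $q$ be the profile whose cell contains it.\\
Return a solution of the transversal problem for $K(q)$, or {\bf null} if there is none. \label{step:last}
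\caption{Main algorithm}
\label{alg:main}
\end{algorithm}

The grids have polynomial size. To solve $\Phi$, introduce a Boolean variable for each statement ``$s_d \ge a$'' with $a \in Q_d$. The consistency of these statements is expressed by clauses with at most two literals. The same holds for every constraint in $\Phi$, since ``$s_d \neq a$'' means ``$s_d < a$ or $s_d > a$''. So $\Phi$ is an instance of 2-SAT, and all the steps before Step~\ref{step:last} take polynomial time.

\section{Correctness}

The goal of this section is the following theorem.

\begin{theorem} \label{theorem:main}
Let $\omega$ be nonexpansive. Then Algorithm~\ref{alg:main} returns a strongly stable matching if one exists, and returns {\bf null} otherwise. Apart from solving one transversal problem, it runs in deterministic polynomial time.
\end{theorem}

We first show that $\Phi$ describes the admissible profiles exactly. If $s$ is in the cell of $q$, then the choice of $L$ gives
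\begin{equation} \label{eq:cell}
\begin{cases}
p_e(s,\theta) > L & \mbox{if $e \notin W(q)$},\\
|p_e(s,\theta)| < L & \mbox{if $e \in K(q)$},\\
p_e(s,\theta) < -L & \mbox{if $e \in W(q) \setminus K(q)$}.
\end{cases}
\end{equation}
In particular, $\Dem(p(s,\theta))$ is the minimizer of $p(s,\theta)$ in $\Ch(W(q))$.

\begin{lemma} \label{lemma:exists}
If $q$ is admissible, then its cell contains a point $s^\ast \in \prod_dQ_d$ such that $\|z(s^\ast)\| \le 2\varepsilon$ and $\lambda_d(s^\ast) = 0$ for all $d \in D$.
\end{lemma}
\begin{proof}
For $t \in \mathbb{R}^D$, define
\begin{equation*}
g(t) := \int_0^1 \min_{X \in \Ch(W(q))}\sum_{e \in X}(t_{d(e)} + \theta v_e)\,{\rm d}\theta - \sum_{d \in D}t_d.
\end{equation*}
Then $g$ is continuous and $g(0) \ge 0$. Bounding the minimum by the value at the vector in (A2), we get $g(t) \le m^2$ for all $t$. Hence $g(t) - \varepsilon\|t\|_\infty$ has a maximizer $t$, and $\|t\|_\infty \le m^2/\varepsilon = M$. So $s := 2Lq + t$ lies in the cell of $q$.

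By (A1), the sum under the minimum is the cost of $X$ under $p(s,\theta)$. For almost every $\theta$, its unique minimizer is $\Dem(p(s,\theta))$. By dominated convergence, the derivative of $g$ at $t$ in a direction $a$ is $a \cdot z(s)$. The choice of $t$ bounds this derivative by $\varepsilon\|a\|_\infty$. Thus $\|z(s)\| \le \varepsilon$.

Round $s$ to a nearest grid point $s^\ast$ in the same cell. By Lemma~\ref{lemma:z}(1), this changes $z$ by at most $2\Lambda n\gamma = \varepsilon$. Finally, (A1) implies that every $\lambda_d$ vanishes on the cell.
\end{proof}

\begin{lemma} \label{lemma:gap}
If the cell of $q$ contains a point $s$ with $\sum_d\lambda_d(s) < 1$ and $\|z(s)\| < 1$, then $q$ is admissible.
\end{lemma}
\begin{proof}
Put $\mathcal{D} := \Ch(W(q))$. Since $\sum_d\lambda_d(s) < 1$, there is $\theta$ such that $p := p(s,\theta)$ is generic and $X := \Dem(p) \subseteq K(q)$. Suppose that some $Y \in \mathcal{D}$ contains an edge $e \notin K(q)$. Then $X \sd \{e,f\} \in \mathcal{D}$ for some $f \in X \sd Y$. By \eqref{eq:cell}, adding $e$ lowers the cost by more than $L$. If $f \neq e$, then adding or removing $f$ raises it by less than $L$. This contradicts the minimality of $p(X)$, so (A1) holds.

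Write $y(X) := (|X(d)| - 1)_{d \in D}$. If (A2) fails, then there is $a \in \mathbb{R}^D$ with $a \cdot y(X) > 0$ for all $X \in \mathcal{D}$. Let $X^\ast$ minimize $a \cdot y(X)$. For $\tau > 0$, let $\sigma^\tau_d$ be the sign of $a_d$ if $|a_d| > \tau$, and $0$ otherwise. For each neighbor $Y$ of $X^\ast$, the number $a \cdot (y(Y) - y(X^\ast))$ is non-negative and has the form $\pm a_c$ or $\pm a_c \pm a_d$, possibly with $c = d$. The map $a_d \mapsto \sigma^\tau_d$ is odd and non-decreasing, so this number stays non-negative when $a$ is replaced by $\sigma^\tau$. Hence $X^\ast$ minimizes $\sigma^\tau \cdot y(X)$ for every $\tau$.

Since $a = \int_0^\infty\sigma^\tau\,{\rm d}\tau$, the integer $\sigma^\tau \cdot y(X^\ast)$ is positive for some $\tau$. The vector $z(s)$ is a convex combination of the vectors $y(X)$ with $X \in \mathcal{D}$. So $\sigma^\tau \cdot z(s) \ge 1$, which contradicts $\|z(s)\| < 1$.
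\end{proof}

\begin{lemma} \label{lemma:sat}
A profile is admissible if and only if its cell contains a solution of $\Phi$.
\end{lemma}
\begin{proof}
Let $q$ be admissible, and take $s^\ast$ from Lemma~\ref{lemma:exists}. By Lemma~\ref{lemma:find}, every call of $\Find$ on a box containing $s^\ast$ returns a point $r$ with $\|z(r)\| \le 3\varepsilon$. In Step~\ref{step:unary} with $a = s^\ast_d$, Lemma~\ref{lemma:z}(2) also gives $\lambda_d(r) \le 5\varepsilon$. So $s^\ast$ satisfies $\Phi$.

Conversely, let $s$ be a solution of $\Phi$ in the cell of $q$. Consider the $2n$ half-spaces $\{y \mid y_d \le s_d\}$ and $\{y \mid y_d \ge s_d\}$. We claim that any $k \ge 2$ of them have a common point $r$ with
\begin{equation*}
\|z(r)\| \le 3\varepsilon(k/2)^5.
\end{equation*}
For $k = 2$, such a point was found in Step~\ref{step:unary} or Step~\ref{step:binary}, since otherwise $\Phi$ would exclude $s$. For $k \ge 3$, split the half-spaces into three groups whose sizes differ by at most one. Omitting a group leaves at least two and at most $\lceil 2k/3 \rceil \le 4k/5$ half-spaces. Apply induction to each of the three remaining collections. Every half-space contains at least two of the three resulting points, and hence contains their median. Since $3(4/5)^5 < 1$, Lemma~\ref{lemma:z}(3) proves the claim.

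The only point in all the $2n$ half-spaces is $s$. So $\|z(s)\| \le 3n^5\varepsilon < 1$. For a doctor $d$, let $r$ be the point found in Step~\ref{step:unary} with $a = s_d$. Lemma~\ref{lemma:z}(2) gives
\begin{equation*}
\lambda_d(s) \le \lambda_d(r) + \|z(r)\| + \|z(s)\| \le 8\varepsilon + 3n^5\varepsilon \le 11n^5\varepsilon.
\end{equation*}
Thus $\sum_d\lambda_d(s) \le 11/12$, and Lemma~\ref{lemma:gap} applies.
\end{proof}

There may be exponentially many admissible profiles. The next lemma shows that it is enough to try one of them. Its proof is in Section~\ref{section:transfer}.

\begin{lemma} \label{lemma:transfer}
Let $q,q'$ be admissible, and suppose that the transversal problem for $K(q)$ has a solution. Then the transversal problem for $K(q')$ has a solution. Moreover, $q_d = 1$ implies $q'_d = 1$ for every doctor $d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
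By Lemmas~\ref{lemma:profile} and \ref{lemma:sat}, any matching returned by the algorithm is strongly stable. Suppose that a strongly stable matching exists. Its profile is admissible, so $\Phi$ has a solution. The profile selected by the algorithm is then admissible, and Step~\ref{step:last} succeeds by Lemma~\ref{lemma:transfer}. The running time was established in Section~\ref{section:algorithm}.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:transfer}}
\label{section:transfer}

Put $\mathcal{D} := \Ch(W(q))$ and $\mathcal{D}' := \Ch(W(q'))$, and let $\mu \in \mathcal{D}$ be a transversal of $K(q)$. Let $\sigma_d$ be the sign of $q'_d - q_d$. Partition $E$ into $E_+,E_-,E_0$ according to $\sigma_{d(e)}$. Define
\begin{equation*}
E_1 := E_+ \cup E_-, \qquad
\varphi(X) := |X \cap E_+| - |X \cap E_-|, \qquad
\kappa := \sum_{d \in D}\sigma_d.
\end{equation*}
We will keep $\mu$ on $E_0$, and use matroid intersection on $E_1$.

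Let $\mathcal{B}$ be the face of $\mathcal{D}$ minimizing $\varphi$, and let $\mathcal{B}'$ be the face of $\mathcal{D}'$ maximizing $\varphi$. The linear extension of $\varphi$ has the value $\kappa$ at the vectors given by (A2). Hence
\begin{equation} \label{eq:sandwich}
\varphi(X) \le \kappa \le \varphi(X') \qquad (X \in \mathcal{B},\ X' \in \mathcal{B}').
\end{equation}

{\bf The edges in $E_0$.}
Put $p^0_e := \sigma_{d(e)}$ for $e \in K(q)$, and $p^0_e := -\sigma_{d(e)}$ otherwise. We have $K(q) \cap K(q') \subseteq E_0$. So, by (A1), the cost $p^0$ equals $\varphi$ on $\mathcal{D}$ and $-\varphi$ on $\mathcal{D}'$. Obtain a generic vector $p$ from $p^0$ by a perturbation of norm less than one that is negative on $\mu$ and positive elsewhere. Then
\begin{equation*}
X := \Ch_p(W(q)) \in \mathcal{B}, \qquad X' := \Ch_p(W(q')) \in \mathcal{B}'.
\end{equation*}
Since $X \subseteq K(q)$ and $X' \subseteq K(q')$, we have $X \setminus W(q') = X \cap E_+$ and $X' \setminus W(q) = X' \cap E_-$. Furthermore, $(X \sd X') \cap W(q) \cap W(q')$ is the disjoint union of $(X \sd X') \cap E_0$, $X \cap E_-$, and $X' \cap E_+$. So Lemma~\ref{lemma:compare} yields
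\begin{equation} \label{eq:key}
|(X \sd X') \cap E_0| \le \varphi(X) - \varphi(X').
\end{equation}
By \eqref{eq:sandwich}, both sides are zero and $\varphi(X) = \varphi(X') = \kappa$. Since $\varphi(\mu) = \kappa$, we have $\mu \in \mathcal{B}$. The signs of the perturbation then force $X = \mu$. Therefore $X' \cap E_0 = \mu \cap E_0$.

Suppose that $q_d = 1 < q'_d$, and let $o$ be the outside edge of $d$. Then $o \in X \setminus W(q')$ and $\Ch_p(W(q) - o) = X - o$. Applying Lemma~\ref{lemma:compare} to $W(q) - o$ and $W(q')$ lowers the right-hand side of \eqref{eq:key} to $-1$, which is impossible. This proves the last statement of the lemma.

{\bf Splitting $\mathcal{B}'$.}
The function $\varphi$ is constant on the delta-matroid $\mathcal{B}'$. So, by Lemma~\ref{lemma:edges}, two neighbors in $\mathcal{B}'$ differ only in $E_0$ or only in $E_1$. We deduce that
\begin{equation} \label{eq:product}
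(Y_0 \cap E_0) \cup (Y_1 \cap E_1) \in \mathcal{B}' \qquad (Y_0,Y_1 \in \mathcal{B}').
\end{equation}
Indeed, $\delta_i(Z) := |(Z \sd Y_i) \cap E_i|$ is an affine function of $\chi_Z$. Let $Z$ minimize $\delta_0 + \delta_1$ in $\mathcal{B}'$. Passing to a neighbor changes at most one of $\delta_0,\delta_1$, so it decreases neither. Thus $Z$ minimizes each $\delta_i$ separately. Both minima are zero, which gives \eqref{eq:product}.

{\bf The edges in $E_1$.}
By \eqref{eq:product}, the family $\mathcal{C} := \{Y \cap E_1 \mid Y \in \mathcal{B}'\}$ is a copy of a face of $\mathcal{B}'$, and so it is a delta-matroid. Every $C \in \mathcal{C}$ satisfies $|C \sd E_-| = \kappa + |E_-|$. Hence the twist of $\mathcal{C}$ by $E_-$ is the base family of a matroid.

Let $\mathcal{T}$ be the family of transversals of $E_1$. Its twist by $E_-$ is the base family of a partition matroid. The vector given by (A2) for $q'$ has $\varphi$-value $\kappa$, so it lies in $P(\mathcal{B}')$. Its restriction to $E_1$ therefore lies in $P(\mathcal{C}) \cap P(\mathcal{T})$. Twisting applies the same reflection to both polytopes. So Lemma~\ref{lemma:edmonds} gives a set $C \in \mathcal{C} \cap \mathcal{T}$.

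By \eqref{eq:product}, the set $(X' \cap E_0) \cup C = (\mu \cap E_0) \cup C$ belongs to $\mathcal{B}' \subseteq \Ch(K(q'))$. It contains exactly one edge of every doctor. \qed

\subsection{Consequences}

The following statements concern the original instance. An outside edge in $K(q)$ is the only edge of its doctor in $K(q)$, and it is always chosen. So we can discard these edges in Step~\ref{step:last}.

\begin{corollary} \label{cor:poly}
Let $\omega$ be nonexpansive. In each of the following cases, we can find a strongly stable matching, or decide that none exists, in polynomial time.
\begin{enumerate}
\item[(1)] The doctors have strict preferences.
\item[(2)] For each $A$, the members of $\Ch(A)$ have the same size. This includes positive weights on any delta-matroid that contains $\emptyset$ and is given by a membership oracle.
\item[(3)] Each hospital has a team utility, given by its weighted graph.
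\item[(4)] Each hospital has a utility given by a list of its feasible sets and their values, and its best subsets of any given set have sizes of the same parity.
\end{enumerate}
\end{corollary}
\begin{proof}
We solve the transversal problem for $K := K(q)$.

(1) The only transversal is $K$ itself.

(2) The family $\Ch(K)$ is the base family of a matroid. A set $I$ is independent in it if and only if $I \subseteq \Ch_p(K)$ for a generic vector $p$ close to $-\chi_I$. So we can use matroid intersection with a partition matroid. For positive weights, neighbors in $\Ch(A)$ have equal weight and differ in at most two elements, so they have equal size. Since the graph of a polytope is connected, all the members have equal size.

(3) Restrict the team graphs to $K$. For each doctor $d$ occurring in $K$, add $|K(d)| - 1$ vertices, joined with weight zero to all the vertices in $K(d)$. A maximum-weight perfect matching gives a transversal of maximum utility, and there is no feasible transversal if there is no perfect matching. Compare this utility with the maximum over all subsets of $K$.

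(4) Regard the edges of $K$ as Boolean variables. Each variable occurs in one constraint for a doctor and one for a hospital. Each constraint is an explicitly listed delta-matroid whose members have sizes of the same parity. Kazda, Kolmogorov, and Rol\'inek~\cite{KKR19} solve such systems in polynomial time.
\end{proof}

\begin{corollary} \label{cor:structure}
Let $\omega$ be nonexpansive. Then all strongly stable matchings match the same doctors. Furthermore, for any three strongly stable matchings, there is a strongly stable matching that gives every doctor the median of her three ranks.
\end{corollary}
\begin{proof}
The first statement follows from the last statement of Lemma~\ref{lemma:transfer}. Each constraint in $\Phi$ is preserved by medians, and the median of three points in cells lies in the cell of the median profile. Now apply Lemmas~\ref{lemma:profile}, \ref{lemma:sat}, and \ref{lemma:transfer}.
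\end{proof}

\section{Hardness}

A \emph{domain} is a class $\Gamma$ of utilities that is closed under renaming elements and under tie-breaking. The latter means that, for every $\omega \in \Gamma$ and every rational vector $p$, the utility $X \mapsto \omega(X) - \delta p(X)$ is in $\Gamma$ for all sufficiently small rational $\delta > 0$. In a \emph{$\Gamma$-instance}, each hospital has a utility in $\Gamma$ or has capacity one.

\begin{theorem} \label{theorem:dichotomy}
Let $\Gamma$ be a domain, and consider the problem of deciding whether a $\Gamma$-instance has a strongly stable matching.
\begin{enumerate}
\item[(1)] If some member of $\Gamma$ is not nonexpansive, then the problem is NP-hard. This holds even if every doctor has a strict preference over at most two hospitals and the hospitals have bounded degree.
\item[(2)] If every member of $\Gamma$ is nonexpansive, then the problem is solvable in polynomial time when the doctors have strict preferences. When they may have ties, it is polynomial-time equivalent to deciding the transversal problem in $\Gamma$-instances.
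\end{enumerate}
\end{theorem}
\begin{proof}
To \emph{disable} an edge of a hospital, we give it to a new doctor whose first choice is a private hospital of capacity one. In a strongly stable matching $\mu$, this doctor gets her first choice. So the disabled edge is not in $W(\mu)$.

(1) Take a utility in $\Gamma$ that is not nonexpansive, and take $p,A,e$ from Lemma~\ref{lemma:violation}. Tie-breaking gives a fixed utility $\omega^\ast \in \Gamma$ for which $\Ch_p(B)$ is the unique best subset of each set $B$. Choose distinct $f,g \in A$ in $\Ch_p(A) \sd \Ch_p(A+e)$.

A \emph{switch} is a hospital with the utility $\omega^\ast$. Its edges outside $A+e$ are disabled. Each edge in $A$ is the first choice of a new doctor. The doctors of $f$ and $g$ are the \emph{outputs} of the switch. The edge $e$ will be the second choice of an output of another switch, and this doctor is called the \emph{input}. An output is \emph{on} if she does not get her first choice, and \emph{off} otherwise.

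In a strongly stable matching $\mu$, the edges of a switch in $W(\mu)$ form $A+e$ if its input is on, and $A$ otherwise. The switch holds $\Ch_p(A+e)$ or $\Ch_p(A)$ accordingly. Thus, each output either always repeats the input or always negates it. If some output negates, then a switch can serve as an inverter, and we attach such an inverter to each negating output. In all cases, we get a \emph{copier}, which consists of at most three switches and has two outputs that repeat its input.

We reduce from the NP-complete problem \textsc{One-in-Three 3SAT} without negated variables~\cite[Problem LO4]{GJ79}. For a variable with $k$ occurrences, arrange $k+2$ copiers in a ring, using the first output of each as the input of the next. The ring has exactly two consistent states. In one of them all the outputs of its copiers are on, and in the other all are off.

For each clause, create a hospital of capacity one with five edges. Three edges have value $2$. They are the second choices of unused outputs of copiers, one from the ring of each variable in the clause. The other two edges have value $1$, and belong to new doctors with no other edge. Since the doctors have strict preferences, $S(\mu) = W(\mu) \setminus \mu$. So (S1) and (S2) hold at this hospital if and only if it has a unique best edge in $W(\mu)$ and holds that edge. A unique best edge exists if and only if exactly one of the three outputs is on. Hence a strongly stable matching yields a solution of the formula.

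Conversely, take a solution of the formula and put the rings in the corresponding states. Offer each hospital all of its first-choice edges, together with its second-choice edges from the outputs that are on. Let it take its unique best subset. By the consistency of the states, an output is rejected by her first choice exactly when she is on. So we obtain a matching $\mu$ for which $W(\mu)$ is the set of offered edges and $\Ch(W(\mu)) = \{\mu\}$. This matching is strongly stable.

(2) By Theorem~\ref{theorem:main} and Corollary~\ref{cor:poly}(1), it remains to reduce the transversal problem for a set $K$ to strong stability. For each doctor $d$ occurring in $K$, test whether some member of $\Ch(K)$ meets $K(d)$. This is done by computing $\Ch_p(K)$ for a generic vector $p$ close to $-\chi_{K(d)}$. If a test fails, then there is no solution.

Otherwise, disable the edges outside $K$, delete the doctors left without edges, and make each remaining original doctor indifferent among her edges. By (S2), all these doctors must be matched. So the strongly stable matchings are exactly the solutions for $K$, extended by the private edges.
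\end{proof}

The transversal problem cannot be solved in polynomial time for all nonexpansive oracles. To see this, take a hospital with unit weights on the independent sets of a matroid whose elements are grouped into pairs. Give each element its own doctor. For each pair, add a hospital that can employ both doctors or neither, at value zero. The solutions for $K = E$ correspond to the bases that are unions of pairs. Deciding their existence is the matroid parity problem, which needs exponentially many oracle calls~\cite{JK82}.

Theorem~\ref{theorem:dichotomy}(1) applies in particular to every strict substitutable preference that violates the law of aggregate demand, because in that case one application displaces at least two others. It also settles constraints on the number of doctors.

\begin{corollary} \label{cor:sizes}
Let $N$ be a set of non-negative integers containing $0$. A hospital \emph{of type $N$} has positive additive weights and can employ a set $X$ if and only if $|X| \in N$. Suppose that the allowed sizes of each hospital are listed in the input.
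\begin{enumerate}
\item[(1)] If every hospital has a type whose consecutive members differ by at most two, then the strongly stable matching problem with ties on both sides is solvable in polynomial time.
\item[(2)] If two consecutive members of $N$ differ by at least three, then the problem is NP-hard for hospitals of the types $N$ and $\{0,1\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) We check that the feasible sets of a hospital form a delta-matroid. Let $X,Y$ be feasible and let $e \in Y \setminus X$. If $X \not\subseteq Y$, then exchange $e$ for an element of $X \setminus Y$. Otherwise, the next allowed size after $|X|$ is at most $\min\{|X|+2,|Y|\}$, so we can add $e$ alone or with another element of $Y \setminus X$. The case $e \in X \setminus Y$ is symmetric. Now apply Corollary~\ref{cor:poly}(2).

(2) Let $a < b$ be consecutive members with $b - a \ge 3$, and let $|U| = b$. The choice from $U$ has size $b$, whereas every choice from $U-e$ has size $a$. By Lemma~\ref{lemma:one}, this utility is not nonexpansive. The utilities of type $N$ form a domain, so Theorem~\ref{theorem:dichotomy}(1) applies.
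\end{proof}

\section{Conclusion}

We have shown that nonexpansiveness separates the domains in which strong stability is NP-hard because of the way choices react to new applications from those in which it is no harder than one transversal problem. This is a complete dichotomy between polynomial time and NP-hardness when the doctors have strict preferences, and also when tied best sets have equal size. With arbitrary ties on both sides, we have not determined the complexity of the transversal problem for every class of delta-matroids. Our classification also does not cover classes that are not closed under tie-breaking. A combinatorial algorithm with a small running time is a further natural goal.

\appendix

\section{Common Independent Sets of Two Matroids}
\label{appendix:two}

We derive the main theorem of \cite{K26}. Let ${\bf M}_1,{\bf M}_2$ be matroids on $U$, each with positive weights, and let $U^\ast \subseteq U$. Let $I$ be a common independent set. An element $e \notin I$ \emph{weakly} (resp.\ \emph{strongly}) \emph{blocks} $I$ on ${\bf M}_i$ if, in ${\bf M}_i$, it can be added to $I$ or exchanged for an element of at most the same (resp.\ smaller) weight. The set $I$ is \emph{non-uniformly stable} if each $e \notin I$ satisfies one of the following conditions.
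\begin{itemize}
\item For some $i$, the element $e$ does not weakly block $I$ on ${\bf M}_i$.
\item We have $e \in U^\ast$, and $e$ strongly blocks $I$ on neither matroid.
\end{itemize}
The case $U^\ast = U$ is strong stability, and the case $U^\ast = \emptyset$ is super-stability.

For each $e \in U$ and $i \in \{1,2\}$, create a doctor with the edges $b^i_e \succ e^i \succ a^i_e$. If $e \in U^\ast$, then she has a further edge $c^i_e$, tied with $e^i$. The edges $e^i$ belong to a hospital $h_i$ with the weighted matroid ${\bf M}_i$. Each of the pairs $\{a^1_e,b^2_e\}$, $\{b^1_e,a^2_e\}$, and $\{c^1_e,c^2_e\}$ belongs to a hospital that takes both edges or neither. The first two pairs have value $1$, and the third has value $0$. All these utilities are nonexpansive.

In an admissible profile, no doctor is at her outside edge, since otherwise her edge $a^i_e$ would violate (A1). By (A2), the two doctors of $e$ are then at the ranks of $(a^1_e,b^2_e)$, $(b^1_e,a^2_e)$, or $(e^1,e^2)$. So a strongly stable matching gives them $\{e^1,e^2\}$ or one of the three pairs above.

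Consider any matching of this form, and let $I$ consist of the elements with the pair $\{e^1,e^2\}$. The hospitals of degree two satisfy (S1) and (S2). By the criterion in Section~\ref{section:formulation}, $h_i$ satisfies them if and only if no element using $a^i_e$ weakly blocks $I$ on ${\bf M}_i$, and no element using $c^i_e$ strongly blocks $I$ on ${\bf M}_i$. Hence the sets $I$ arising from strongly stable matchings are exactly the non-uniformly stable sets.

In Step~\ref{step:last}, let $Z$ be the set of elements whose doctors are at the ranks of $(e^1,e^2)$. We need a set that contains $Z \setminus U^\ast$ and is a maximum-weight base of both restrictions ${\bf M}_1|Z$ and ${\bf M}_2|Z$. This is a matroid intersection problem.

\section{Example}

Take doctors $d_1,\dots,d_k$ and hospitals $h_1,\dots,h_k$, with indices modulo $k$. The hospital $h_i$ can employ both $d_i$ and $d_{i+1}$, or nobody.

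First, let every pair have value $1$, and let $d_i$ prefer $h_i$ to $h_{i-1}$. If $k = 4$, then opening $h_1,h_3$ and opening $h_2,h_4$ give the two strongly stable matchings. The doctors disagree about them, so there is no doctor-optimal solution. If $k = 3$, then the empty matching is blocked, and opening $h_i$ is blocked by $h_{i+1}$. For doctors with strict preferences, the vector in (A2) is integral, so every admissible profile would give a strongly stable matching. Thus, the algorithm stops in Step~\ref{step:null}.

Next, let $k = 3$, let every pair have value $0$, and let each doctor be indifferent between her two hospitals. The top profile is admissible, since we can put $1/2$ on each of the six original edges. But three doctors cannot be split into pairs, so Step~\ref{step:last} returns {\bf null}. By Lemma~\ref{lemma:transfer}, no other profile has to be examined.

\end{document}
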